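\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\title{A short proof that closed convex polygons\\ are cover-decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kov\'acs and T\'oth proved that a sufficiently thick covering of any planar set
by translates of a closed, centrally symmetric convex polygon splits into two
coverings. We give a short, self-contained proof, based on two elementary lemmas
about quadrants. The same coloring splits an infinite-fold covering into two
infinite-fold coverings. By replacing one of the lemmas, we then extend both
results to all closed convex polygons.
\end{abstract}

\section{Introduction}

In 1980 J. Pach \cite{P80} asked when a thick covering of the plane can be split
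into two coverings. A family of sets is a {\em $k$-fold covering} of a set $X$
if each point of $X$ lies in at least $k$ of its members. For $k=1$ we call it a
{\em covering} of $X$. Our families may have any cardinality, and may have
repeated members.

\begin{defi}
A planar set $S$ is {\em cover-decomposable} if there is an integer $k=k(S)$
such that, for every $X\subseteq\mathbb{R}^2$, every $k$-fold covering of $X$ by
translates of $S$ can be partitioned into two coverings of $X$.
\end{defi}

The original definition asks this only for $X=\mathbb{R}^2$. In that sense, the
property was established for open centrally symmetric convex polygons by Pach
\cite{P86}, for open triangles by G. Tardos and G. T\'oth \cite{TT07}, and for
all open convex polygons by D. P\'alv\"olgyi and G. T\'oth \cite{PT10}. These
proofs use compactness to pass to a finite problem. A covering by closed
polygons need not have a locally finite subcovering, so this step is not
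available for it. I. Kov\'acs and G. T\'oth overcame this difficulty in the
symmetric case.

\begin{thm}[\cite{KT15}]\label{main}
If $S$ is a closed convex polygon with a center of symmetry, then $S$ is
cover-decomposable.
\end{thm}

On the negative side, concave quadrilaterals \cite{PTT07} and discs \cite{PP16}
are not cover-decomposable; see \cite{DKPPT25} for a survey. Even infinite
thickness does not always help: M. Elekes, T. M\'atrai and L. Soukup
\cite{EMS11} found an infinite-fold covering of the plane by closed
axis-parallel rectangles that does not split into two coverings. For translates
of a polygon, Kov\'acs and T\'oth proved the following, with a second coloring.

\begin{thm}[\cite{KT15}]\label{infinite}
For $S$ as in Theorem \ref{main}, an infinite-fold covering of any set $X$ by
translates of $S$ can be partitioned into two infinite-fold coverings of $X$.
\end{thm}

To our knowledge, the proofs in \cite{KT15} are the only earlier ones. They
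carry Pach's cyclically ordered boundary over to infinite point sets,
distinguish singular, rich, lonely and social boundary points, and analyze
accumulation points on several boundary levels.

We prove both theorems with one coloring, which uses none of these notions and
does not rely on the finite case. The proof has two ingredients. First, the
quadrants that contain finitely many, but at least four, points of a given set
can be pierced while using at most about half of the points of any wedge
(Lemma \ref{pierce}). Second, only countably many quadrants need attention
(Lemma \ref{countable}), so those with infinitely many points can be served one
at a time. Symmetry is used only for the first lemma. A longer version of that
lemma confirms the expectation, expressed in \cite{KT15}, that symmetry is not
needed.

\begin{thm}\label{general}
Theorems \ref{main} and \ref{infinite} hold for every closed convex polygon.
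\end{thm}

Several ideas come from earlier work. The reduction to wedges is Pach's
\cite{P86}. Coloring a finite set by repeatedly removing a sparse piercing set
is the method of \cite{ACC10,GV11,SY12}. Maximal families of disjoint or nearly
disjoint ranges are a standard tool for constructing $\varepsilon$-nets; see,
for example, \cite{HKSS14}. Serving infinite sets one at a time goes back to
F. Bernstein \cite{B08}. Section \ref{sec-general} adapts a device of M. Gibson
and K. Varadarajan \cite{GV11}.

The proof of Theorem \ref{main} is entirely contained in Section \ref{sec-main}.

\section{Symmetric polygons; Proof of Theorem \ref{main}}\label{sec-main}

\subsection{The dual problem for wedges}\label{sec-dual}

Let $S$ be a closed convex polygon with vertices $v_1,\ldots,v_n$, symmetric
about the origin. We write $|A|=\infty$ for every infinite set $A$.

\begin{defi}
Let $E_i=\{\lambda(s-v_i): \lambda\ge0,\ s\in S\}$. A translate of $E_i$ is an
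{\em $i$-wedge}, and its intersection with a point set $H$ is an {\em $i$-trace}
of $H$. A {\em wedge} (or {\em trace}) is an $i$-wedge (or $i$-trace) for some
$i$.
\end{defi}

\begin{thm}\label{dual}
There are integers $m_1,m_2,\ldots$, depending only on $S$, with the following
property. Every set $H\subseteq\mathbb{R}^2$ has a red-blue coloring in which,
for every $k\ge1$, every trace with at least $2m_k$ points has at least $k$
points of each color.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{dual}]
Each point of $S$ has an open neighborhood in which $S$ coincides with a wedge.
As $S$ is compact, every set of small enough diameter that meets $S$ lies in one
of these neighborhoods. Partition the plane into a grid of half-open square
cells of such a diameter. A translate of $S$ meets at most $K=K(S)$ cells, and
in each of them it coincides with a wedge.

Now take a family of translates of $S$. If a translate occurs more than once,
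use both colors on its copies; if it occurs infinitely often, use both colors
infinitely often. Let $H$ be the set of vectors $c$ for which $S+c$ occurs
exactly once. Color the part of $H$ in each cell by Theorem \ref{dual}, and give
$S+c$ the color of $c$.

Let $p$ be covered at least $2m_1K$ times. If a repeated translate contains $p$,
then both colors cover $p$. Otherwise, since $p\in S+c$ is equivalent to
$c\in p-S$, the polygon $p-S=p+S$ contains at least $2m_1K$ points of $H$. At
least $2m_1$ of them lie in one cell. There the polygon coincides with a wedge,
so it contains points of both colors. Again both colors cover $p$.
\end{proof}

\subsection{Two properties of traces}

Fix a set $H$ and an index $i$. Choose linear coordinates $x,y$ in which
$E_i=\{x\le0,\ y\le0\}$. The $i$-traces are then the sets
$$Q(a,b)=\{p\in H: x(p)\le a,\ y(p)\le b\}.$$
Write $p\prec q$ if $x(p)<x(q)$ and $y(p)>y(q)$.

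\begin{claim}\label{between}
If $p\prec q\prec r$, then any wedge containing $p$ and $r$ contains $q$.
\end{claim}

\begin{proof}
A wedge is given by two inequalities of the form $\alpha x+\beta y\le\gamma$,
where $\alpha x+\beta y$ is maximized on $S$ along a whole side. If
$\alpha,\beta>0$, the maximum is attained only at $v_i$. If $\alpha,\beta<0$,
then by symmetry it is attained only at $-v_i$. Hence $\alpha\beta\le0$, and so
$\alpha x+\beta y$ is monotone along $p,q,r$.
\end{proof}

\begin{lem}\label{pierce}
There is a set $T\subseteq H$ such that

{\rm (i)} $T$ meets every finite $i$-trace with at least four points;

{\rm (ii)} $|A\cap T|\le|A\setminus T|+4$ for every trace $A$, of any type,
finite or infinite.
\end{lem}

\begin{proof}
Consider the inclusion-minimal sets among the finite $i$-traces with at least
four points. By Zorn's lemma, choose a maximal family of pairwise disjoint such
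sets, and call its members {\em blocks}. Form $T$ by taking one leftmost and one
lowest point from each block.

(i) A finite trace $Q(a',b')$ with at least four points contains a minimal one,
so it shares a point $p$ with some block $Q(a,b)$. If $a\le a'$, it contains the
chosen lowest point of the block, since that point has $x\le a\le a'$ and
$y\le y(p)\le b'$. Similarly, if $b\le b'$, it contains the chosen leftmost
point. In the remaining case it is a subset of the block, so it equals the block
by minimality.

(ii) Let $Q(a,b)$ and $Q(a',b')$ be distinct blocks. Neither contains the other,
so we may assume that $a<a'$ and $b>b'$. As they are disjoint, all $p\in Q(a,b)$
and $p'\in Q(a',b')$ satisfy
$$x(p)\le a<x(p'),\qquad y(p)>b'\ge y(p'),$$
that is, $p\prec p'$. Thus $\prec$ orders the blocks linearly. By Claim
\ref{between}, if $A$ meets three blocks, it contains the middle one. So at most
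two blocks meet $A$ without being contained in it, and they contribute at most
four points to $A\cap T$. Each block contained in $A$ contributes at most two
points to $A\cap T$ and at least two to $A\setminus T$.
\end{proof}

\begin{lem}\label{countable}
For every $m\ge1$ there is a countable family ${\cal C}(i,m)$ of $i$-traces,
each with at least $m$ points, such that every $i$-trace with at least $2m$
points contains a member of ${\cal C}(i,m)$.
\end{lem}

\begin{proof}
For each rational $q$, the set $I_q=\{a: |Q(a,q)|\ge m\}$ is closed upwards. Put
$Q(a,q)$ into the family whenever $a\in I_q$ is rational or is the smallest
element of $I_q$. Then $Q(a,q)$ contains a member of the family for {\em every}
$a\in I_q$. Do the same with the two coordinates exchanged.

Suppose that $|Q(a,b)|\ge2m$. All points of $Q(a,b)$ other than $(a,b)$ satisfy
$x<a$ or $y<b$, so we may assume that $m$ of them satisfy $y<b$. These $m$
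points lie in $Q(a,q)$ for some rational $q<b$. Then $a\in I_q$, so the subset
$Q(a,q)$ of $Q(a,b)$ contains a member of the family.
\end{proof}

\subsection{The coloring}

Let ${\cal C}$ be the union of the families ${\cal C}(i,m)$ over all $i$ and
$m$. It is countable, so its infinite members can be listed as $A_1,A_2,\ldots$,
each of them appearing infinitely often. (If it has no infinite member, omit
Steps 2 and 4 below.) Initially all points of $H$ are uncolored.

\medskip

\noindent{\sc Pierce-And-Color$(S,H)$}

\smallskip

\noindent{\sl For $r=1,2,\ldots$, perform the following round.}

\begin{enumerate}\sl
\item For $i=1,\ldots,n$ in turn, apply Lemma \ref{pierce} to the set of
currently uncolored points and the index $i$, and color the resulting set $T$
red.
\item Color one uncolored point of $A_r$ red.
\item Repeat Step 1 with blue.
\item Repeat Step 2 with blue.
\end{enumerate}

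\noindent{\sl Points not colored in any round are colored red.}

\subsection{Proof of Theorem \ref{dual}}\label{sec-proof}

A round consists of at most $2n+2$ moves, each of which colors a set $T$ or a
single point. Suppose that a trace has $u$ uncolored points before a move and
$u'$ after it. Then $u\le2u'+4$: this is Lemma \ref{pierce}(ii) for a set $T$,
and it is obvious for a single point. Equivalently,
\begin{equation}\label{half}
u'+4\ge (u+4)/2.
\end{equation}
In particular, an infinite trace has infinitely many uncolored points after any
finite number of moves. So Steps 2 and 4 can always be carried out.

Put $m_k=8\cdot2^{(2n+2)k}$. By Lemma \ref{countable}, an $i$-trace with at
least $2m_k$ points contains some $C\in{\cal C}(i,m_k)$. It suffices to find $k$
points of each color in $C$.

\smallskip

Case 1. $C$ is infinite. Then $C=A_r$ for infinitely many $r$, and in each such
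round Steps 2 and 4 give $C$ a new point of each color.

\smallskip

Case 2. $C$ is finite. By \eqref{half}, $C$ has at least four uncolored points
throughout the first $k$ rounds. They form a finite $i$-trace of the set of
uncolored points. By Lemma \ref{pierce}(i), in each of these rounds Steps 1 and
3 give $C$ a new point of each color.

\smallskip

This proves Theorem \ref{dual}, and with it Theorem \ref{main}. \qed

\section{Infinite thickness; Proof of Theorem \ref{infinite}}\label{sec-inf}

Color the translates as in Section \ref{sec-dual}, and let $p$ be covered
infinitely many times. If $p$ lies in a translate with infinitely many copies,
or in infinitely many different repeated translates, then both colors cover it
infinitely many times. Otherwise $p-S$ contains infinitely many points of $H$,
hence infinitely many in one cell. By Theorem \ref{dual}, these include at least
$k$ points of each color for every $k$. \qed

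\section{All convex polygons; Proof of Theorem \ref{general}}\label{sec-general}

Now let $S$ be any closed convex polygon with $n$ vertices, and keep the rest of
the notation. Claim \ref{between} can fail, so we need a substitute for Lemma
\ref{pierce}. As Gibson and Varadarajan \cite{GV11} do for finite sets, we
reserve the points that are extreme in the troublesome directions, and then take
a minimal piercing set.

\begin{lem}\label{pierce2}
For every $H$ and $i$ there is a set $T\subseteq H$ such that

{\rm (i)} $T$ meets every finite $i$-trace with at least $2n$ points;

{\rm (ii)} $|A\cap T|\le4|A\setminus T|+8$ for every trace $A$.
\end{lem}

\begin{proof}
For each side of $S$, fix a nonzero linear function $\alpha x+\beta y$ that is
maximized on $S$ along that side. Call it {\em bad} if $\alpha,\beta<0$, and in
that case scale it so that $\alpha+\beta=-1$. At most $n-2$ of these functions
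are bad. As in Claim \ref{between}, the others have $\alpha\beta\le0$ and are
monotone along $\prec$.

By a {\em minimal trace} we mean an inclusion-minimal set among the finite
$i$-traces with at least $2n$ points. Let $Q$ be one. For each bad $g$, reserve
two points of $Q$ with the smallest values of $g$. Some $p\in Q$ is not
reserved. Let $t=t(Q)$ minimize $x+y$ on $Q(x(p),y(p))\subseteq Q$. Then
$g(t)\ge g(p)$ for every bad $g$, and therefore
\begin{gather}
Q(x(t),y(t))=\{t\},\label{corner}\\
|\{q\in Q: g(q)\le g(t)\}|\ge3\quad\mbox{for every bad $g$.}\label{three}
\end{gather}
By \eqref{corner}, the set of all points $t(Q)$ is linearly ordered by $\prec$.
Let $T$ be an inclusion-minimal subset of it that meets all minimal traces.
Zorn's lemma applies because these traces are finite, so the intersection of a
chain of sets meeting all of them still meets all of them. Clearly (i) holds.
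For (ii) we need two observations.

\smallskip

(a) {\em A minimal trace contains at most two points of $T$.}
Suppose that a minimal trace $Q(a,b)$ contains points $t_1\prec t_2\prec t_3$ of
$T$. By the minimality of $T$, some minimal trace $Q(a',b')$ meets $T$ exactly
in $t_2$. Then $a'<x(t_3)\le a$ and $b'<y(t_1)\le b$. So $Q(a',b')$ is a subset
of $Q(a,b)$ missing $t_1$, a contradiction.

\smallskip

(b) {\em If $t_0\prec\cdots\prec t_4$ lie in $T$ and $t_2=t(Q)$, then
$t_0\prec q\prec t_4$ for all $q\in Q$.}
Indeed, $y(q)<y(t_0)$, since otherwise $Q$ would contain $t_0,t_1,t_2$. By
\eqref{corner} for $t_0$, this forces $x(q)>x(t_0)$. Thus $t_0\prec q$, and
$q\prec t_4$ follows in the same way.

\smallskip

Let $A=W\cap H$, where $W=\{g\le\gamma,\ h\le\delta\}$ is a wedge and $g,h$ are
among our fixed functions. Suppose that $A\cap T$ contains points
$t_0\prec\cdots\prec t_{4s}$. For $1\le j\le s$ choose a minimal trace $Q_j$
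with $t(Q_j)=t_{4j-2}$. By (b), $t_{4j-4}\prec q\prec t_{4j}$ for all
$q\in Q_j$. Hence the sets $Q_j$ are disjoint, and an inequality of $W$ whose
function is not bad holds on all of them.

If both $g$ and $h$ are bad, then $(g-\gamma)-(h-\delta)$ is an affine function
of $x-y$. It is therefore monotone along $\prec$, and takes both positive and
negative values on at most one $Q_j$. On every other $Q_j$, one of the two
inequalities implies the other.

So in all cases, for all but at most one $j$, the set $W\cap Q_j$ either equals
$Q_j$ or is cut out of $Q_j$ by a single inequality with a bad function. As
$t(Q_j)\in W$, it has at least three points by \eqref{three}, and by (a) one of
them is not in $T$. Thus $|A\cap T|\ge4s+1$ implies $|A\setminus T|\ge s-1$. If
$A\setminus T$ is finite, taking $s=|A\setminus T|+2$ gives (ii); otherwise (ii)
is trivial.
\end{proof}

Run {\sc Pierce-And-Color} with Lemma \ref{pierce2} in place of Lemma
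\ref{pierce}; Lemma \ref{countable} did not use symmetry. Inequality
\eqref{half} becomes $u'+2\ge(u+2)/5$. With $m_k=(2n+2)5^{(2n+2)k}$, a trace
with at least $m_k$ points keeps at least $2n$ uncolored points during the first
$k$ rounds. So the argument of Section \ref{sec-proof} proves Theorem \ref{dual}
for every closed convex polygon. Finally, apply the arguments of Sections
\ref{sec-dual} and \ref{sec-inf} with the grid and the wedges of $-S$, of which
$p-S$ is a translate. This proves Theorem \ref{general}. \qed

\section{Remarks; Open polygons and constants}

1. Any finitely many points in the interior of a wedge lie in a closed wedge
contained in that interior. Hence Theorem \ref{dual} holds for open wedges too,
with the same coloring, and all three theorems of the introduction hold for open
polygons as well.

\smallskip

\noindent 2. We chose the constants for brevity. The argument in \cite{KT15}
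asks for only nine points in a wedge, whereas our threshold $2m_1$ is
exponential in $n$. For symmetric polygons it is easily made linear. With
$b\ge4$ in place of four in the definition of blocks, the proof of Lemma
\ref{pierce} gives $|A\cap T|\le2|A|/b+4$ for finite traces $A$. Take $N=2n+2$
and $b=4N$. A trace with $u$ points then keeps at least $u/2-4N$ uncolored
points during the first round, so $m_1=16N$ suffices.

\end{document}
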